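\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{On the scarcity of zero modes of Pauli operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An elementary proof is given of two results of Balinsky and Evans on the Pauli
operator $\PP_A$ in $[L^2(\R^3)]^2$ with magnetic field $B=\curl A$ in
$L^{3/2}$: (i) only finitely many $t$ in a bounded interval give $\PP_{tA}$ a
kernel; (ii) the fields which give no kernel include an open dense set. Both
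follow from one explicit inequality, obtained by computing the trace of a finite
matrix in two bases. No compact operators or spectral theory are used.
\end{abstract}

\section{Introduction}

Let $A$ be a real vector potential on $\R^3$, let $B=\curl A$ be its magnetic
field, and let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices, which
are Hermitian and satisfy $\sigma_j\sigma_k+\sigma_k\sigma_j=2\delta_{jk}$. The
Pauli operator is
\[
\PP_A=D_A^2,\qquad\text{where}\quad D_A=D+\sigma\cdot A,\quad
D=\sigma\cdot\tfrac1i\nabla .
\]
Its self-adjoint realisation in $[L^2(\R^3)]^2$ is recalled in \S2. The non-zero
elements of its kernel are called zero modes, and $\nul\PP_A$ denotes the
dimension of the kernel.

A zero mode costs no kinetic energy, and this is what causes a one-electron atom
of large nuclear charge to collapse in a magnetic field \cite{FLL}. Loss and Yau
\cite{LY} showed that zero modes exist, and further families were found in
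\cite{AMN,ES}. In the plane, every bounded, compactly supported field of large
enough flux has one \cite{AC}. Balinsky and Evans \cite{BE1} discovered that in
$\R^3$ they are exceptional. Their proof attaches to $\PP_{tA}+t|B|$ a compact
operator of Birman--Schwinger type, shows that it is analytic in $t$, and adapts
an argument of Anghel \cite{A}.

Later work deals with the first-order operator $D_A$; see \cite{BE2} for
potentials in $L^3$ and \cite{E} for the local structure of the exceptional set.
The closest result to ours is that of Elton and Ta \cite{ET}, who regard $D_{tA}$
as a linear pencil and prove that
$\sum_{0\le t\le T}\nul D_{tA}\le CT^3\|A\|_3^3$. The shortest earlier route to
the Balinsky--Evans theorem known to us is of this first-order kind. One chooses
$A\in L^3$, places the zero modes in a Sobolev space, shows by the Sobolev and
Rellich theorems that $(\sigma\cdot A)D^{-1}$ is compact, and invokes the
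Riesz--Schauder theory. A bound on the number of couplings then needs, in
addition, singular value estimates such as those of Cwikel and Weyl.

The proof below keeps the choice of $A\in L^3$ and needs none of the other steps.
It works with test functions and $N\times N$ matrices, and its analytic tools are
Plancherel's identity and the inequalities of Bessel and H\"older. The
Hardy--Littlewood--Sobolev inequality enters once, to pass from $B$ to $A$, as it
does in \cite{BE1}. Theorems \ref{thm1} and \ref{thm2} establish the following.
\begin{itemize}
\item If $A\in L^2_{loc}$ and $B=\curl A\in L^{3/2}$, then $\nul\PP_{tA}=0$ for
all but at most $CT^3\|B\|_{3/2}^3$ values of $t\in[0,T]$, where $C$ is an
absolute constant.
\item The magnetic fields $B\in L^{3/2}$ with $\nul\PP_A=0$ include an open dense
set.
\end{itemize}

The idea is this. Suppose that $D_{t_jA}u_j=0$ for $N$ distinct couplings
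$t_j\in(0,T]$. On the span of the $u_j$ the map $-D^{-1}(\sigma\cdot A)$ is
diagonal, with trace $\sum 1/t_j\ge N/T$. In a basis which is orthonormal for the
Dirichlet integral, the same trace is seen to be $O(N^{2/3})$. Hence $N$ is
bounded. We carry out this count for \emph{approximate} solutions. Their absence
is an open condition, so the one count proves both statements.

Several ideas are borrowed. Lemma \ref{orth} is an inequality of Lieb \cite{L},
and the proof we include is Rumin's \cite{R}. Frank \cite{F} combined it with a
trace over a spectral subspace to derive the Cwikel--Lieb--Rozenblum bound, and
that argument is the model for \S3. Estimating eigenvalues of a non-normal matrix
in an orthonormal basis goes back to Schur \cite{S}, and treating approximate
eigenvectors as exact ones is in the spirit of Berberian \cite{Be}. What is
offered as new is the way these are combined to prove the theorem.

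\section{Preliminaries}

Write $\HH=[L^2(\R^3)]^2$, with inner product $(\cdot,\cdot)$ and norm
$\|\cdot\|$, and $\CC=[C_0^\infty(\R^3)]^2$. The $L^p$ norm of $|f|$ is denoted by
$\|f\|_p$. Vector fields are real, and their derivatives are taken in the sense of
distributions. The anticommutation relations give
\begin{equation}\label{alg}
|(\sigma\cdot A)\varphi|=|A|\,|\varphi|,\qquad
(D\varphi,D\psi)=(|\xi|\hat\varphi,|\xi|\hat\psi)
\qquad(\varphi,\psi\in\CC),
\end{equation}
where $\hat\varphi$ is the unitary Fourier transform.

For $A\in L^2_{loc}$ the operator $D_A$ is symmetric on $\CC$, so the form
$\|D_A\varphi\|^2$ is closable. We define $\PP_A$ to be the self-adjoint operator
associated with its closure. When $B\in L^{3/2}$ this is the operator of
\cite{BE1}, because the usual identity
$\|D_A\varphi\|^2=\|(\frac1i\nabla+A)\varphi\|^2+((\sigma\cdot B)\varphi,\varphi)$
on $\CC$ extends from smooth $A$ by mollification. We use only the following
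consequence of the definition:
\begin{equation}\label{ker}
\text{if }\psi\in\ker\PP_A,\text{ there are }\varphi_k\in\CC\text{ with }
\varphi_k\to\psi\text{ and }D_A\varphi_k\to0\text{ in }\HH .
\end{equation}

\begin{lemma}\label{orth}
Let $e_1,\dots,e_N\in\CC$ be such that $De_1,\dots,De_N$ are orthonormal, and put
$\rho=\sum_n|e_n|^2$. Then $\int\rho^3\,dx\le\gamma^6N$, where
$\gamma=(15/\pi^4)^{1/6}$.
\end{lemma}

\begin{proof}
For $r>0$ write $e_n=l_n^r+h_n^r$, where
\[
l_n^r(x)=(2\pi)^{-3/2}\int_{|\xi|<r}e^{ix\cdot\xi}\,\hat e_n(\xi)\,d\xi .
\]
The functions $|\xi|\hat e_n$ are orthonormal, by (\ref{alg}). Each of the two
components of $l_n^r(x)$ is the inner product of $|\xi|\hat e_n$ with a function
which does not depend on $n$ and has squared norm
$(2\pi)^{-3}\int_{|\xi|<r}|\xi|^{-2}d\xi=r/(2\pi^2)$. Bessel's inequality
therefore gives $\sum_n|l_n^r(x)|^2\le r/\pi^2$, and the triangle inequality in
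$\C^{2N}$ gives $\sum_n|h_n^r(x)|^2\ge(\sqrt{\rho(x)}-\sqrt r/\pi)_+^2$. Since
$|\xi|^2=\int_0^{|\xi|}2r\,dr$, Plancherel's identity yields
\[
N=\int_0^\infty\sum_n\|h_n^r\|^2\,2r\,dr
\ge\int_{\R^3}\int_0^\infty\Bigl(\sqrt{\rho}-\frac{\sqrt r}{\pi}\Bigr)_+^2
2r\,dr\,dx=\frac{\pi^4}{15}\int_{\R^3}\rho^3\,dx .
\]
In the last step we put $r=\pi^2\rho s^2$ and used
$\int_0^14s^3(1-s)^2ds=\frac1{15}$.
\end{proof}

The case $N=1$, with H\"older's inequality, gives for $\varphi\in\CC$ and
$A\in L^3$
\begin{equation}\label{sob}
\|\varphi\|_6\le\gamma\|D\varphi\|,\qquad
\|(\sigma\cdot A)\varphi\|\le\gamma\|A\|_3\|D\varphi\| .
\end{equation}
For $A\in L^3$ define
\[
\mu(A)=\inf\{\|D_A\varphi\|:\ \varphi\in\CC,\ \|D\varphi\|=1\},
\]
a quantity with the same purpose as the constant $\delta(B)$ of \cite{BEL}. Then
$\mu(0)=1$ and, by (\ref{sob}),
\begin{equation}\label{lip}
|\mu(A)-\mu(A')|\le\gamma\|A-A'\|_3 .
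\end{equation}
The next two lemmas are routine, and serve only to change the gauge.

\begin{lemma}\label{gauge}
Let $A_0\in L^3$ and $A\in L^2_{loc}$ have the same curl. If $\mu(A_0)>0$, then
$\nul\PP_A=0$.
\end{lemma}

\begin{proof}
The mollifications of $A-A_0$ are smooth and curl-free. So they are gradients
$\nabla\chi_\varepsilon$ of smooth real functions, and
$A_0+\nabla\chi_\varepsilon\to A$ in $L^2_{loc}$ as $\varepsilon\to0$. For
$\varphi\in\CC$, apply (\ref{sob}) and the definition of $\mu$ to
$e^{i\chi_\varepsilon}\varphi\in\CC$:
\[
\gamma^{-1}\mu(A_0)\|\varphi\|_6\le\|D_{A_0}(e^{i\chi_\varepsilon}\varphi)\|
=\|D_{A_0+\nabla\chi_\varepsilon}\varphi\|\longrightarrow\|D_A\varphi\| .
\]
Thus any sequence as in (\ref{ker}) tends to $0$ in $L^6$, and $\psi=0$.
\end{proof}

As in \cite{FLL,BE1}, a potential in $L^3$ is supplied by the Biot--Savart formula
\[
A_B(x)=\frac1{4\pi}\int_{\R^3}B(y)\times\frac{x-y}{|x-y|^3}\,dy .
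\]

\begin{lemma}\label{bs}
The linear map $B\mapsto A_B$ is bounded from $[L^{3/2}(\R^3)]^3$ to
$[L^3(\R^3)]^3$. If $\dv B=0$, then $\curl A_B=B$.
\end{lemma}

\begin{proof}
Boundedness follows from the Hardy--Littlewood--Sobolev inequality
$\||x|^{-2}*f\|_3\le C\|f\|_{3/2}$; see \cite[Theorem 4.3]{LL}. For smooth $B$ of
compact support, $A_B=\curl\bigl((4\pi|x|)^{-1}*B\bigr)$, whence
\[
-\Delta(\curl A_B-B)=\nabla\dv B .
\]
By continuity this holds for every $B\in L^{3/2}$. If $\dv B=0$, each
mollification of $\curl A_B-B$ is therefore harmonic. It also lies in $L^3$, by
Young's inequality, and so vanishes by the mean value property.
\end{proof}

\section{A trace inequality}

\begin{lemma}\label{count}
Let $A\in L^3$, and let $t_1,\dots,t_N$ be distinct positive numbers with
$\mu(t_jA)=0$. Then
\begin{equation}\label{main}
\sum_{j=1}^N\frac1{t_j}\le\gamma\|A\|_3\,N^{2/3}.
\end{equation}
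In particular, $\mu(tA)=0$ for at most $(\gamma T\|A\|_3)^3$ values of
$t\in[0,T]$.
\end{lemma}

\begin{proof}
Choose $u_{j,k}\in\CC$ with $\|Du_{j,k}\|=1$ and $D_{t_jA}u_{j,k}\to0$ as
$k\to\infty$. Define linear maps from $\C^N$ to $\HH$ by
\[
U_kc=\sum_jc_ju_{j,k},\qquad F_k=DU_k,\qquad V_k=-(\sigma\cdot A)U_k ,
\]
and let $\Lambda=\diag(1/t_1,\dots,1/t_N)$. The $j$th column of $F_k\Lambda-V_k$
is $t_j^{-1}D_{t_jA}u_{j,k}$, so
\begin{equation}\label{approx}
\|F_k\Lambda-V_k\|\to0 .
\end{equation}
The Gram matrices $G_k=F_k^*F_k\ge0$ have diagonal entries $1$ and are thus
bounded. Passing to a subsequence, we may assume that $G_k\to G$.

We claim that $G$ is invertible. A vector $c$ lies in $\ker G$ if and only if
$F_kc\to0$. In that case $V_kc\to0$ by (\ref{sob}), and so $F_k\Lambda c\to0$ by
(\ref{approx}). Hence $\Lambda$ maps $\ker G$ into itself. If $\ker G$ were
non-trivial, it would contain an eigenvector of $\Lambda$, and so a coordinate
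vector, as the $t_j$ are distinct. This is impossible since $G_{jj}=1$.

For large $k$ we can therefore form $U_kG_k^{-1/2}$. Its columns
$e_1,\dots,e_N\in\CC$, which depend on $k$, have $De_1,\dots,De_N$ orthonormal. By
(\ref{approx}), $F_k^*V_k\to G\Lambda$, and consequently
\[
-\sum_n\bigl((\sigma\cdot A)e_n,De_n\bigr)
=\tr\bigl(G_k^{-1/2}F_k^*V_kG_k^{-1/2}\bigr)
\longrightarrow\tr\bigl(G^{1/2}\Lambda G^{-1/2}\bigr)=\sum_j\frac1{t_j}.
\]
By the Cauchy--Schwarz and H\"older inequalities and Lemma \ref{orth}, the modulus
of the left-hand side is at most
\[
N^{1/2}\Bigl(\int|A|^2\rho\,dx\Bigr)^{1/2}
\le N^{1/2}\|A\|_3\|\rho\|_3^{1/2}\le\gamma\|A\|_3\,N^{2/3}.
\]
This proves (\ref{main}). If all $t_j\le T$, it gives
$N/T\le\gamma\|A\|_3N^{2/3}$, that is, $N\le(\gamma T\|A\|_3)^3$. The value $t=0$
does not occur, since $\mu(0)=1$.
\end{proof}

\section{The main result}

\begin{theorem}\label{thm1}
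Let $A\in L^2_{loc}$ and $B=\curl A\in L^{3/2}$. For every $T>0$,
\[
\#\{t\in[0,T]:\ \nul\PP_{tA}\ne0\}
\le\frac{\sqrt{15}}{\pi^2}\,T^3\|A_B\|_3^3\le CT^3\|B\|_{3/2}^3 ,
\]
where $C$ is an absolute constant.
\end{theorem}

\begin{proof}
Since $\dv B=0$, the potentials $tA$ and $tA_B$ have the same curl, by Lemma
\ref{bs}. So $\nul\PP_{tA}\neq0$ implies $\mu(tA_B)=0$, by Lemma \ref{gauge}. Now
apply Lemma \ref{count} to $A_B$, and then the bound in Lemma \ref{bs}.
\end{proof}

The density statement of \cite{BE1} refers to $[L^{3/2}(\R^3)]^3$, although a curl
is always divergence-free. One may either work in the subspace of divergence-free
fields, or assign the potential $A_B$ to every $B$. The next theorem covers both
readings.

\begin{theorem}\label{thm2}
The set $\mathcal O=\{B\in[L^{3/2}(\R^3)]^3:\ \mu(A_B)>0\}$ is open and dense in
$[L^{3/2}(\R^3)]^3$, and its divergence-free elements form an open dense subset of
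the space of divergence-free fields. If $B\in\mathcal O$, then $\nul\PP_{A_B}=0$,
and $\nul\PP_A=0$ for every $A\in L^2_{loc}$ with $\curl A=B$.
\end{theorem}

\begin{proof}
The function $B\mapsto\mu(A_B)$ is continuous, by (\ref{lip}) and Lemma \ref{bs},
so $\mathcal O$ is open. For any $B$, Lemma \ref{count} shows that
$tB\in\mathcal O$ for all but finitely many $t\in[0,2]$. Thus $B$ is a limit of
multiples of itself which lie in $\mathcal O$, and this proves both density
statements. The last assertion follows from Lemmas \ref{gauge} and \ref{bs}.
\end{proof}

\noindent\textsc{Remark.} The proof carries over to $\R^\nu$, $\nu>3$, with $\nu$
anticommuting Hermitian matrices $\sigma_j$ and a two-form $B=dA\in L^{\nu/2}$. In
Lemma \ref{orth}, Bessel's inequality gives $C_\nu r^{\nu-2}$ in place of
$r/\pi^2$, and the conclusion is $\int\rho^{\nu/(\nu-2)}dx\le C_\nu N$. The
potential is $A_B=d^*(-\Delta)^{-1}B\in L^\nu$. The right-hand side of
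(\ref{main}) becomes $C_\nu\|A\|_\nu N^{1-1/\nu}$, so there are at most
$C_\nu T^\nu\|B\|_{\nu/2}^\nu$ exceptional couplings in $[0,T]$.

\begin{thebibliography}{99}
\bibitem{AMN} C. Adam, B. Muratori and C. Nash, Zero modes of the Dirac operator
in three dimensions, \emph{Phys. Rev. D} \textbf{60} (1999), 125001.
\bibitem{AC} Y. Aharonov and A. Casher, Ground state of a spin-$\frac12$ charged
particle in a two-dimensional magnetic field, \emph{Phys. Rev. A} \textbf{19}
(1979), 2461--2462.
\bibitem{A} N. Anghel, Generic vanishing for harmonic spinors of twisted Dirac
operators, \emph{Proc. Amer. Math. Soc.} \textbf{124} (1996), 3555--3561.
\bibitem{BE1} A. A. Balinsky and W. D. Evans, On the zero modes of Pauli
operators, \emph{J. Funct. Anal.} \textbf{179} (2001), 120--135;
arXiv:math/0003216.
\bibitem{BE2} A. A. Balinsky and W. D. Evans, On the zero modes of Weyl--Dirac
operators and their multiplicity, \emph{Bull. London Math. Soc.} \textbf{34}
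(2002), 236--242.
\bibitem{BEL} A. A. Balinsky, W. D. Evans and R. T. Lewis, Sobolev, Hardy and CLR
inequalities associated with Pauli operators in $\R^3$, \emph{J. Phys. A}
\textbf{34} (2001), L19--L23.
\bibitem{Be} S. K. Berberian, Approximate proper vectors, \emph{Proc. Amer. Math.
Soc.} \textbf{13} (1962), 111--114.
\bibitem{E} D. M. Elton, The local structure of zero mode producing magnetic
potentials, \emph{Comm. Math. Phys.} \textbf{229} (2002), 121--139.
\bibitem{ET} D. M. Elton and N. T. Ta, Eigenvalue counting estimates for a class
of linear spectral pencils with applications to zero modes, \emph{J. Math. Anal.
Appl.} \textbf{391} (2012), 613--618.
\bibitem{ES} L. Erd\H{o}s and J. P. Solovej, The kernel of Dirac operators on
$\mathbb S^3$ and $\R^3$, \emph{Rev. Math. Phys.} \textbf{13} (2001), 1247--1280.
\bibitem{F} R. L. Frank, Cwikel's theorem and the CLR inequality, \emph{J. Spectr.
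Theory} \textbf{4} (2014), 1--21; arXiv:1206.3325.
\bibitem{FLL} J. Fr\"ohlich, E. H. Lieb and M. Loss, Stability of Coulomb systems
with magnetic fields I, \emph{Comm. Math. Phys.} \textbf{104} (1986), 251--270.
\bibitem{L} E. H. Lieb, An $L^p$ bound for the Riesz and Bessel potentials of
orthonormal functions, \emph{J. Funct. Anal.} \textbf{51} (1983), 159--165.
\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., Amer. Math. Soc.,
Providence, 2001.
\bibitem{LY} M. Loss and H.-T. Yau, Stability of Coulomb systems with magnetic
fields III, \emph{Comm. Math. Phys.} \textbf{104} (1986), 283--290.
\bibitem{R} M. Rumin, Balanced distribution-energy inequalities and related
entropy bounds, \emph{Duke Math. J.} \textbf{160} (2011), 567--597.
\bibitem{S} I. Schur, \"Uber die charakteristischen Wurzeln einer linearen
Substitution mit einer Anwendung auf die Theorie der Integralgleichungen,
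\emph{Math. Ann.} \textbf{66} (1909), 488--510.
\end{thebibliography}

\end{document}
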